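# A one-variable proof of the volume conjecture for the Dehn fillings of the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ohtsuki and Wong–Yang on the asymptotics of the Reshetikhin–Turaev invariants of the hyperbolic surgeries on the figure-eight knot. Up to a polynomially bounded error, the Fourier transform of the colored Jones function factors as $E(v)E(-v)$, where $E$ is a truncated quantum exponential. This turns the invariant into one contour integral in one variable, which we evaluate by Laplace's method. The proof covers all hyperbolic slopes and uses no numerical computation.

## 1. Introduction

Let $K$ be the figure-eight knot and let $r\ge3$ be odd. We write $\mathrm{RT}_r$ for the Reshetikhin–Turaev invariant at $e^{2\pi i/r}$, normalized as in [WY] (see §4). For a closed hyperbolic manifold $M$, we write $\mathrm{Tor}(M)$ for the Reidemeister torsion twisted by the adjoint of the holonomy.

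**Theorem.** *Let $M$ be a closed oriented hyperbolic 3-manifold obtained by Dehn surgery on $K$. As $r\to\infty$ through odd integers,*
$$\mathrm{RT}_r(M)=\frac{C_r}{2\sqrt{\mathrm{Tor}(M)}}\;e^{\frac r{4\pi}(\mathrm{Vol}(M)+i\,\mathrm{CS}(M))}\Big(1+O\Big(\frac1r\Big)\Big),\qquad C_r=e^{i\pi(d_1r+d_2)/4}.$$
*The integers $d_1,d_2$ depend only on the surgery coefficient and on the choices of $\mathrm{CS}(M)$ modulo $\pi^2$, of the sign of the torsion, and of its square root. In particular, taking the logarithm factor by factor,*
$$\lim_{r\to\infty}\frac{4\pi}r\log \mathrm{RT}_r(M)\equiv\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\pmod{i\pi^2\mathbb Z}.$$

The Turaev–Viro version [WY, Theorem 1.2] follows from the known identity $\mathrm{TV}_r=2^{b_2-b_0+2}|\mathrm{RT}_r|^2$, where the $b_j$ are the mod 2 Betti numbers (see [DKY]).

### Previous results

The limit was conjectured by Chen and Yang [CY], and the torsion term by Ohtsuki [O] and Gang–Romo–Yamazaki [GRY]. Ohtsuki [O] proved the theorem, with higher-order terms, for integral slopes. Wong and Yang [WY] extended it to rational slopes. To our knowledge these are the only proofs. Later work treats fillings of other manifolds [CZ, Sh, MWYY].

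Both proofs use Poisson summation and the saddle point method in two variables. In [WY] this involves:

- a long arithmetic analysis of continued fractions;
- estimates for infinitely many Fourier coefficients on three regions;
- a check that the two leading coefficients do not cancel;
- the inequality $\mathrm{Vol}(M)>\frac12\mathrm{Vol}(S^3\setminus K)$, which controls a truncation error.

That inequality is obtained from a theorem of Futer–Kalfagianni–Purcell and a computer check of eight slopes. It fails for the slopes $\pm5$, which are covered by [O].

### What is new

The theorem is known. What is new is the proof, which needs none of the ingredients just listed. It has three steps.

1. The Fourier transform of the colored Jones function is $E(v)E(-v)$, up to a *polynomially bounded* error (§3). With so small an error, no half-volume inequality is needed.
2. The whole surgery sum is then a single contour integral (§4). The only arithmetic involved is an inverse of $q$ modulo $p$.
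3. Both $E$ and this integral are evaluated by Laplace's method, on paths made of horizontal and vertical segments (§§5–7). The only numerical fact used is $\sin\frac\pi{10}=\frac{\sqrt5-1}4>\frac14$.

We quote Habiro's formula and the basic rules of skein theory, the functional equations of the double sine function, and the classical formulas of Thurston, Neumann–Zagier–Yoshida and Porti. These last formulas serve only to identify the constants (§8), as they do in [WY]. No lemma of [O] or [WY] is used.

Several ideas have precedents. Gauss sum reciprocity is used for surgery formulas in [J, WY], and our proof of it by Dirac combs follows the idea of [HB]. Residue kernels are combined with the quantum dilogarithm in [AH]. A different invariant of the figure-eight complement factors into two single sums in [BWY]. Convexity of the potential is exploited in [WY]. Unlike Ohtsuki's method, our factorization is special to this knot.

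## 2. Preliminaries

Since $K$ is amphichiral, changing the sign of the slope reverses the orientation of $M$ and conjugates both sides of the theorem. The slopes $\infty,0,\pm1,\dots,\pm4$ are not hyperbolic [Th, Ch. 4]. So we may assume that $M$ is the $-p/q$ surgery, with $p,q>0$ coprime and
$$p\ge5\quad\text{or}\quad q\ge2.\tag{1}$$

Put $h=2\pi/r$ and $\mathbb Z'=\mathbb Z+\frac12$. We always write $z=s+it$ and $v=\sigma+i\lambda$. We use two abbreviations.

- $X\lesssim Y$ means $|X|\le r^NY$ for some constant $N$ and all large $r$.
- $X\doteq Y$ means $X=e^{i\pi(d_1r+d_2)/4+id_3/r}\,Y$, where $d_1,d_2\in\mathbb Z$ and $d_3\in\mathbb R$ depend only on $p,q$.

We use Laplace's method in the following standard form. Let $\varphi,\psi$ be holomorphic near a segment. Suppose that $\operatorname{Re}\varphi$ has a unique, nondegenerate maximum on the segment at an interior point $z_0$, with $\varphi'(z_0)=0$ and $\psi(z_0)\ne0$. Then, for the appropriate square root,
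$$\int\psi\,e^{\varphi/h}(1+O(h))\,dz=\psi(z_0)\sqrt{-2\pi h/\varphi''(z_0)}\;e^{\varphi(z_0)/h}(1+O(h)).$$

### The Lobachevsky function

On the strip $0\le s\le\pi$ let
$$\Lambda(z)=-\int_0^z\log(2\sin\zeta)\,d\zeta,\qquad u=\operatorname{Re}\Lambda,\qquad \Lambda_0=\Lambda(\pi/6).$$
Then $\Lambda(\pi-z)=-\Lambda(z)$. On the real axis, $\Lambda$ increases on $[0,\frac\pi6]$ to its maximum $\Lambda_0$, and decreases on $[\frac\pi6,\frac{5\pi}6]$ to $-\Lambda_0$. We have
$$u_s=-\log|2\sin z|,\qquad u_t=\arg\sin z,\qquad |\sin z|^2=\sin^2s+\sinh^2t.\tag{2}$$
It follows that
$$\begin{gathered}u(it)=\tfrac\pi2|t|,\qquad u(\tfrac\pi2+it)=0,\qquad u(z)\le\Lambda(s)\ \text{ if } s\ge\tfrac\pi2,\\ u(z)=(\tfrac\pi2-s)|t|+O(e^{-2|t|}).\end{gathered}\tag{3}$$

### The double sine function

For $-\frac h2<s<\pi+\frac h2$ define
$$\log S(z)=\int_0^\infty\Big(\frac{\pi-2z}{\pi hx}-\frac{\sinh((\pi-2z)x)}{\sinh\pi x\,\sinh hx}\Big)\frac{dx}{2x}.$$
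This is a symmetric form of Faddeev's quantum dilogarithm. In the notation of [R, §III.A], it is $G(\pi,h;i(\frac\pi2-z))$. It extends meromorphically to $\mathbb C$, is holomorphic for $s<\pi+\frac h2$, and satisfies $S(\bar z)=\overline{S(z)}$ and
$$S(z-\tfrac h2)=2\sin z\;S(z+\tfrac h2),\qquad S(z)=2\cos\tfrac{\pi z}h\;S(z+\pi),\qquad S(z)S(\pi-z)=1.\tag{4}$$

If we replace $\sinh hx$ by $hx$ in the integral, we get $\Lambda(z)/h$. Indeed, both functions vanish at $0$ and $\pi$ and have second derivative $-h^{-1}\cot z$. Hence
$$\log S(z)-\frac{\Lambda(z)}h=\int_0^\infty\frac{\sinh((\pi-2z)x)}{\sinh\pi x}\cdot\Big(\frac1{hx}-\frac1{\sinh hx}\Big)\frac{dx}{2x}.$$
The first factor has real part in $[-1,1]$ for $0\le s\le\pi$, and decays exponentially in $x$ for $0<s<\pi$. The remaining weight is positive, is at most $h/12$, and has a finite integral independent of $h$. Therefore
$$\begin{aligned}S(z)&=O(e^{u(z)/h})&&\text{uniformly for }0\le s\le\pi,\\ S(z)&=e^{\Lambda(z)/h}(1+O(h))&&\text{locally uniformly for }0<s<\pi.\end{aligned}\tag{5}$$

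## 3. The factorization

Let $J_n$ be the $n$-th colored Jones polynomial of $K$ at $e^{4\pi i/r}$, normalized to be $1$ on the unknot. Put $P(n)=\sin(nh)J_n$. Habiro's formula (see [Ma]) reads
$$2P(n)=\sum_{j\ge0}(-1)^j\prod_{|\nu|\le j}2\sin((n+\nu)h).\tag{6}$$
The sum terminates, and it defines an odd $r$-periodic function of $n\in\mathbb Z$. Define
$$E(v)=\sum_{\alpha\in h\mathbb Z',\ 0<\alpha<5\pi/6}S(\alpha)\,e^{\alpha v/h},\qquad F(v)=E(v)E(-v).$$

**Lemma 1.** *For $0\le n<r$ and $x=n-\frac r2$, uniformly in $n$,*
$$(-1)^{n+\frac{r-1}2}P(n)=\frac1{2r}\sum_{m\in\mathbb Z',\ |m|<r}F\Big(\frac{ihm}2\Big)e^{ihxm}+O(r^2).$$

*Proof.* The even function $F$ is a Laurent polynomial in $e^v$ of degree less than $r/2$. By finite Fourier inversion, the main term on the right is its coefficient of $e^{2xv}$. This is
$$\sum_{\alpha,\beta\in h\mathbb Z',\ \alpha-\beta=2xh}S(\alpha)S(\beta),\tag{7}$$
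summed over the square $0<\alpha,\beta<\frac{5\pi}6$. Both (7) and the left side vanish for $n=0$ and are invariant under $n\mapsto r-n$. So we may assume that $\xi=nh$ lies in $(0,\pi)$.

The function
$$B(z)=\frac{S(\xi-z)}{S(\xi+z)}=S(\xi-z)\,S(\pi-\xi-z)$$
is holomorphic for $s\ge0$. By (4), the $j$-th term of (6) is $(-1)^jB(z_j)$, where $z_j=(j+\frac12)h$. Since $r$ is odd, $z_j\neq\frac\pi2$.

*The terms with $z_j<\frac\pi2$.* Their sum is
$$-\frac1{2ih}\oint\frac{B(z)}{\cos(\pi z/h)}\,dz,$$
taken around the rectangle $0\le s\le\frac\pi2$, $|t|\le r$. The integrand is bounded on each side:

- On $s=0$ we have $|B|=1$ and $|\cos(\pi z/h)|\ge1$.
- On $s=\frac\pi2$ we have $S(\xi-z)=\pm2\cos(\pi z/h)\,S(\xi+\bar z)$ by (4), so the integrand has modulus $2$.
- For $|t|=r$ and $|s|\le\pi$, (3)–(5) give $S(z)=O(e^{(\pi/2-s)r/h})$. So on the horizontal sides $B(z)=O(e^{2sr/h})$, while $|\cos(\pi z/h)|\ge\sinh(\pi r/h)$.

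These terms therefore add up to $O(r^2)$.

*The terms with $z_j>\frac\pi2$.* Put $\alpha=\xi-z_j$ and $\beta=2\pi-\xi-z_j$. The term vanishes unless $\alpha>0$. In that case, by (4), it equals $2(-1)^{n+(r-1)/2}S(\alpha)S(\beta)$. So these terms give the sum (7), taken over the triangle $\alpha,\beta>0$, $\alpha+\beta<\pi$.

It remains to compare the triangle with the square. Take a point that lies in only one of them. After possibly exchanging $\alpha$ and $\beta$,
$$\beta<\pi-\alpha\le\tfrac\pi6\qquad\text{or}\qquad\tfrac\pi6<\pi-\alpha\le\beta<\tfrac{5\pi}6.$$
In both cases $\Lambda(\beta)\le\Lambda(\pi-\alpha)=-\Lambda(\alpha)$, so $S(\alpha)S(\beta)=O(1)$ by (5). There are $O(r)$ such terms. ∎

## 4. The invariant as one integral

Write
$$\frac pq=c_k-\cfrac1{c_{k-1}-\cfrac1{\cdots-\cfrac1{c_1}}},\qquad c_k\ge1,\quad c_1,\dots,c_{k-1}\ge2.$$
Let $p_j$ and $p_j^*$ solve the recursion $X_j=c_jX_{j-1}-X_{j-2}$, with $(p_{-1},p_0)=(0,1)$ and $(p^*_{-1},p^*_0)=(-1,0)$. Then $p_0,\dots,p_k$ are positive, $p_k=p$, $p_{k-1}=q$, and $p_j^*p_{j-1}-p^*_{j-1}p_j=1$. Thus $q^*:=p_k^*$ satisfies $qq^*\equiv1\pmod p$. In particular $p$ and $q^*$ are not both even, so
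$$(-1)^{p+q^*+pq^*}=-1.\tag{8}$$

For $y,m\in\mathbb Z'$ define the Gauss sum
$$G(y,m)=r^{-\frac{k+1}2}\sum_{x_1,\dots,x_k\in\mathbb Z'/r\mathbb Z}\exp\frac{i\pi}r\Big(2yx_1+2x_1x_2+\dots+2x_km-\sum_jc_jx_j^2\Big).$$

**Lemma 2.** *With $y_j=y-jr$,*
$$G(y,m)=\frac{e^{-i\pi k/4}}{\sqrt{rp}}\sum_{j\bmod p}(-1)^j\exp\frac{i\pi}{rp}\big(qm^2+2my_j+q^*y_j^2\big).$$

*Proof.* On tempered distributions, let $\mathcal F$ be the Fourier transform with kernel $r^{-1/2}e^{2\pi ixx'/r}$, and let $\mathcal T$ be multiplication by $e^{-i\pi x^2/r}$. Put
$$U=\mathcal F\mathcal T^{c_k}\mathcal F\cdots\mathcal T^{c_1}\mathcal F,\qquad \Delta_y=\sum_{j\in\mathbb Z}(-1)^j\delta_{y-jr}.$$
We compute $U\Delta_y$ in two ways, using the Fourier series
$$\sum_{j\in\mathbb Z}(-e^{-2\pi ix})^j=\sum_{m\in\mathbb Z'}\delta_m.\tag{9}$$

First, $\mathcal T\Delta_y=e^{-i\pi y^2/r}\Delta_y$, because $r$ and $2y$ are odd. Also, (9) gives
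$$\mathcal F\Delta_y=r^{-1/2}\sum_{x\in\mathbb Z'/r\mathbb Z}e^{2\pi ixy/r}\Delta_x.$$
Hence $U\Delta_y=\sum_{m\in\mathbb Z'}G(y,m)\delta_m$.

Second, by Fresnel's integral, $\mathcal F$ sends $e^{\frac{i\pi}r(-Ax^2+2A'x)}$ to $e^{-i\pi/4}A^{-1/2}e^{\frac{i\pi}{rA}(x+A')^2}$ when $A>0$. Induction on $j$, with $A=p_{j+1}/p_j$ and $A'=y/p_j$, gives
$$\mathcal F\mathcal T^{c_j}\cdots\mathcal T^{c_1}\mathcal F\,\delta_y=\frac{e^{-i\pi j/4}}{\sqrt{rp_j}}\exp\frac{i\pi}{rp_j}\big(p_{j-1}x^2+2xy+p_j^*y^2\big).$$
Insert the case $j=k$ into $U\Delta_y=\sum_j(-1)^jU\delta_{y_j}$. By (8), replacing $j$ by $j+p$ multiplies the $j$-th term by $-e^{-2\pi ix}$. So $U\Delta_y$ is the sum of $p$ consecutive terms, multiplied by (9). Now compare the coefficients of $\delta_m$. ∎

For odd $\ell$ put
$$Q_\ell(v)=\frac1p\Big(-2iqv^2-2\pi\ell v+\frac{i\pi^2\ell^2q^*}2\Big),\qquad\gamma_\ell(v)=\frac{2v-i\pi\ell q^*}p,$$
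$$T_\ell=(-1)^{\frac{\ell-1}2}\sinh(\gamma_\ell)\,e^{Q_\ell/h},\qquad \Theta(v)=\frac{T_1(v)+T_3(v)+\dots+T_{2p-1}(v)}{1+e^{-2rv}}.$$

**Proposition 3.** *Let $C$ be the polygonal path $-i\pi\to h-i\pi\to h+i\pi\to i\pi$. For some constant $N$,*
$$\mathrm{RT}_r(M)\doteq\frac1{\pi\sqrt{rp}}\int_CF(v)\,\Theta(v)\,dv+O(r^N).$$

*Proof.* We recall the skein definition [Li], with Kauffman variable $e^{i\pi/r}$. Let $e_n$ be the Chebyshev colors, and put
$$[n]=\frac{\sin nh}{\sin h},\qquad\eta=\frac{\sin h}{\sqrt r},\qquad\omega=\eta\sum_{n=1}^{r-1}(-1)^{n-1}[n]e_{n-1}.$$
If $M$ is surgery on a framed link $L$, then
$$\mathrm{RT}_r(M)=\eta\,\langle\omega,\dots,\omega\rangle_L\,\langle\omega\rangle_{U_+}^{-\operatorname{sign}L}.$$
Here $U_+$ is the unknot with framing $1$, and $\langle\omega\rangle_{U_+}=e^{-i\pi(3/r+(r+1)/4)}\doteq1$. We use three standard rules.

- A positive twist multiplies $e_{n-1}$ by $\theta_n=(-1)^{n-1}e^{i\pi(n^2-1)/r}$.
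- A meridian colored $e_{n'-1}$ multiplies $e_{n-1}$ by $(-1)^{n'-1}[nn']/[n]$.
- The $0$-framed knot $K$ colored $e_{n-1}$ has bracket $(-1)^{n-1}[n]J_n$.

Take for $L$ the usual chain with framings $-c_1,\dots,-c_k$. Its last component is $K$, and each other component is a meridian of the next. With $n_0=1$, the rules give
$$\mathrm{RT}_r(M)\doteq r^{-\frac{k+1}2}\sum_{n_1,\dots,n_k\bmod r}P(n_k)\prod_{j=1}^k\sin(hn_{j-1}n_j)\,\theta_{n_j}^{-c_j}.$$
Sum over $n_k,n_{k-1},\dots$ in turn. Each sine is summed against an odd function, so it may be replaced by $-ie^{ihn_{j-1}n_j}$.

Now put $x_j=n_j-\frac r2$. Then
$$\theta_{n_j}\doteq e^{i\pi x_j^2/r},\qquad e^{ihn_{j-1}n_j}\doteq(-1)^{n_{j-1}+n_j}e^{ihx_{j-1}x_j}.$$
The signs telescope to $-(-1)^{n_k}$, so Lemma 1 gives
$$\mathrm{RT}_r(M)\doteq\frac1{2r}\sum_{m\in\mathbb Z',\ |m|<r}F\Big(\frac{ihm}2\Big)\,G\Big(1-\frac r2,m\Big)+O(r^N).$$

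In Lemma 2 put $\ell=2j+1$ and $v=ihm/2$, so that $y_j=1-\pi\ell/h$. Expanding the exponent gives
$$G\Big(1-\frac r2,m\Big)\doteq\frac1{\sqrt{rp}}\sum_{\ell\text{ odd},\ \ell\bmod 2p}(-1)^{\frac{\ell-1}2}e^{\gamma_\ell(v)+Q_\ell(v)/h}.$$
The substitution $(v,\ell)\mapsto(-v,-\ell)$ preserves $F$ and $Q_\ell$, and changes the signs of $\gamma_\ell$ and $(-1)^{(\ell-1)/2}$. So in the sum over $m$ and $\ell$ we may replace $e^{\gamma_\ell}$ by $\sinh\gamma_\ell$.

The zeros of $1+e^{-2rv}$ are the points $ihm/2$ with $m\in\mathbb Z'$, and its derivative there is $2r$. By the residue theorem,
$$\mathrm{RT}_r(M)\doteq\frac1{2\pi i\sqrt{rp}}\oint F\Theta\,dv+O(r^N),$$
where the integral is taken around the rectangle $|\sigma|\le h$, $|\lambda|\le\pi$.

Finally, $T_\ell(-v)=T_{-\ell}(v)$, and $T_{\ell+2p}=-e^{-2rv}T_\ell$ by (8). Hence $\Theta$ is odd, and the left and right halves of the rectangle contribute equally. ∎

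## 5. The function $E$

The map $2\sin z$ sends the half-strip $0\le s\le\frac\pi2$, $t\ge0$ homeomorphically onto the closed first quadrant. For $0\le\lambda\le\frac\pi2$, let $a=a(v)$ be the point of this half-strip with
$$2\sin a=e^v.$$
For $-\frac\pi2\le\lambda<0$, put $a(v)=\overline{a(\bar v)}$. Define
$$W(v)=\Lambda(a)+av,\qquad w=\operatorname{Re}W.$$
The functions $a$ and $W$ are holomorphic on the strip $|\lambda|<\frac\pi2$ slit along $[\log2,\infty)$. There
$$W'=a,\qquad W''=\tan a,\qquad 0<\operatorname{Re}a<\tfrac\pi2,\qquad \operatorname{Re}\tan a>0.$$
On the slit, $\operatorname{Re}a=\frac\pi2$. The function $w$ is continuous on the closed strip and even in $\lambda$, and $w(0)=\Lambda_0$. It has three further properties.

- **(W1)** $w=0$ on $\lambda=\pm\frac\pi2$, by (3). Since $w_\lambda=-\operatorname{Im}a<0$ for $\lambda>0$, we have $w\ge0$ everywhere.
- **(W2)** $w$ is convex in $\sigma$ and strictly concave in $\lambda\in[-\frac\pi2,\frac\pi2]$. This follows from $w_{\sigma\sigma}=-w_{\lambda\lambda}=\operatorname{Re}\tan a$. Concavity persists across the slit because $w$ is even in $\lambda$ and decreasing for $\lambda>0$.
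- **(W3)** On the real axis, $w$ is increasing and $w(\sigma)\ge\frac\pi2\sigma$. Indeed, $w_\sigma=\operatorname{Re}a\in(0,\frac\pi2]$, and $w(\sigma)=\frac\pi2\sigma$ on the slit by (3).

**Lemma 4.** *There are functions $E_\pm$, holomorphic near the strips $0\le\pm\lambda\le\pi$, such that for $\sigma$ in any bounded set:*

*(a) $E(v)-E_\pm(v)\lesssim e^{(5\pi\sigma/6-\Lambda_0)/h}$ for $0\le\pm\lambda\le\pi$.*

*(b) $E_\pm(v)\lesssim e^{w(v)/h}$ for $0\le\pm\lambda\le\frac\pi2$, and $E_\pm(v)\lesssim1$ for $\frac\pi2\le\pm\lambda\le\pi$.*

*(c) $E_\pm(v)=\sqrt{r\tan a}\;e^{W(v)/h}(1+O(h))$, locally uniformly for $0<\pm\lambda<\frac\pi2$.*

*(d) $E_+(\sigma)-E_-(\sigma)\lesssim e^{(\pi\sigma-w(\sigma))/h}$ for real $\sigma\ge0$.*

*Proof.* Put
$$g(z)=S(z)e^{zv/h},\qquad\chi(z)=\frac1{1+e^{2\pi iz/h}},\qquad\phi(z)=u(z)+\sigma s-\lambda t.$$
The poles of $\chi$ are the points of $h\mathbb Z'$, each with residue $-h/2\pi i$. All our paths stay at distance at least $h/12$ from them. (For the line $s=\frac{5\pi}6$, this holds because $r$ is odd.) On these paths, (5) gives
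$$g=O(e^{\phi/h}),\qquad\chi=O\big(\min(1,e^{2\pi t/h})\big).\tag{10}$$

Let $\Gamma$ be the path $-i\infty\to ir\to\frac{5\pi}6+ir\to\frac{5\pi}6+i\infty$, and define
$$E_+(v)=\frac1h\int_\Gamma g\chi\,dz,\qquad E_-(v)=\overline{E_+(\bar v)}.$$
By (3) and (10), the integral converges locally uniformly for $-\frac\pi3<\lambda<\frac{3\pi}2$. It suffices to prove (a)–(c) for $E_+$.

Each path below has length $O(r)$, apart from vertical rays on which the bound from (10) decays exponentially. So each integral is $\lesssim$ the maximum of that bound. Note also that for large $r$ and $\lambda\ge0$, (2) shows that $\phi$ decreases along $\Gamma$ from $ir$ onward.

(a) The residue theorem gives
$$E_+(v)-E(v)=\frac1h\int_{5\pi/6-i\infty}^{5\pi/6+i\infty}g\chi\,dz.\tag{11}$$
On this line $u\le-\Lambda_0$ by (3), and $e^{-\lambda t/h}\chi=O(1)$. This proves (a).

(b) On the negative imaginary axis, $g\chi=O(1)$. On the positive imaginary axis, $\phi=(\frac\pi2-\lambda)t$. This settles the case $\lambda\ge\frac\pi2$.

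For $\lambda\le\frac\pi2$, let $\tau=\operatorname{Im}a$. Replace the part of $\Gamma$ between $0$ and $\frac\pi2+ir$ by
$$0\to i\tau\to\tfrac\pi2+i\tau\to\tfrac\pi2+ir.$$
The derivative of $\phi$ along these three segments is, respectively,
$$\tfrac\pi2-\lambda\ge0,\qquad\log\Big|\frac{\sin a}{\sin z}\Big|,\qquad-\lambda\le0.$$
By (2), the middle expression is positive before $z=a$ and negative after it. So $\phi$ rises from $\phi(0)=0$ to its maximum $\phi(a)=w(v)$, and then falls.

If $\tau<h$, we use height $h$ instead of $\tau$ in order to avoid the poles. This costs only a bounded factor, because $|\phi_t|\le\pi$.

(c) For $0<\lambda<\frac\pi2$, the monotonicity in (b) is strict, and $a$ is interior to the horizontal segment. Near $a$, the difference $\chi-1$ is exponentially small, so $g\chi=e^{(\Lambda(z)+zv)/h}(1+O(h))$. The function $\Lambda(z)+zv$ has a critical point at $a$, with value $W(v)$ and second derivative $-\cot a$. Laplace's method gives (c), since $h^{-1}\sqrt{2\pi h}=\sqrt r$.

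(d) For real $v$, subtract from (11) its complex conjugate. Since $\overline{\chi(z)}=1-\chi(\bar z)$,
$$E_+(\sigma)-E_-(\sigma)=\frac1h\int_{5\pi/6-i\infty}^{5\pi/6+i\infty}g\,dz.$$
The kernel $\chi$ has disappeared. So we may move the part $|t|\le r$ of the line to $s=\pi-\operatorname{Re}a$, which lies in $[\frac\pi2,\frac{5\pi}6]$. By (2) and (3), the maximum of $\phi$ on the new path is
$$\phi(\pi-\operatorname{Re}a)=\pi\sigma-\phi(\operatorname{Re}a)=\pi\sigma-w(\sigma).$$
The last equality holds because either $a$ is real or $\operatorname{Re}a=\frac\pi2$. ∎

## 6. The saddle point

Write $b=a(-v)$, so that $4\sin a\sin b=1$. Put
$$\Phi(v)=W(v)+W(-v),\qquad f=\Phi+Q_1,\qquad\Psi=\operatorname{Re}f.$$
Explicitly,
$$f'=a-b-\frac{2\pi+4iqv}p,\qquad f''=\tan a+\tan b-\frac{4iq}p,$$
$$\Psi(v)=w(\sigma+i\lambda)+w(-\sigma+i\lambda)+\frac{(4q\lambda-2\pi)\sigma}p.$$
By (W2), $\Psi$ is convex in $\sigma$ and strictly concave in $\lambda\in[-\frac\pi2,\frac\pi2]$. Since $\frac14<\sin\frac\pi{10}$,
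$$\operatorname{Re}a=\tfrac\pi2\quad\text{and}\quad0<b<\tfrac\pi{10}\qquad\text{for real }v\ge\log2.\tag{12}$$
The jump in Lemma 4(d) will be controlled by the function
$$D(\sigma)=\pi\sigma-w(\sigma)+w(-\sigma)-\frac{2\pi\sigma}p.$$

**Lemma 5.** *The function $f$ has a critical point $v_0=\sigma_0+i\lambda_0$ with $\sigma_0>0$, $0<\lambda_0<\frac\pi2$ and $\Psi(v_0)>0$. Moreover, $D<\Psi(v_0)$ on $[0,\sigma_0]$.*

*Proof.* For $\sigma\ge0$, (W1) and (W3) give
$$\Psi(0)=2\Lambda_0,\qquad\Psi(\sigma)\ge\Big(\frac\pi2-\frac{2\pi}p\Big)\sigma,\qquad\Psi\Big(\sigma+\frac{i\pi}2\Big)=\frac{2\pi(q-1)}p\,\sigma.$$
By (1), it follows that $\max_{0\le\lambda\le\pi/2}\Psi(\sigma+i\lambda)$ is positive and at least $\varepsilon\sigma$, for some $\varepsilon>0$.

Choose $R>2\Lambda_0/\varepsilon$. By the minimax theorem for continuous convex–concave functions, the rectangle $[0,R]\times[0,\frac\pi2]$ contains a point $v_0$ such that
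$$\Psi(\sigma_0+i\lambda)\le\Psi(v_0)\le\Psi(\sigma+i\lambda_0)$$
throughout the rectangle. Then $\Psi(v_0)>0$ and
$$\varepsilon\sigma_0\le\Psi(v_0)\le2w(i\lambda_0)\le2\Lambda_0.$$
Hence $\sigma_0<R$ and $\lambda_0<\frac\pi2$.

Suppose that $\lambda_0=0$. On the real axis $\Psi_\sigma=\operatorname{Re}a-b-2\pi/p$, which is negative at $0$. So $\sigma_0>0$, and $\operatorname{Re}a-b=2\pi/p$ at $\sigma_0$. If $\sigma_0\ge\log2$, then (12) gives $4<p<5$, which is impossible. If $\sigma_0<\log2$, then $\Psi_\lambda(v_0)=4q\sigma_0/p>0$, contradicting maximality in $\lambda$.

Thus $\lambda_0>0$. This forces $\sigma_0>0$, because $\Psi(i\lambda)$ is maximal only at $\lambda=0$. So $v_0$ is an interior point, and $f'(v_0)=0$.

It remains to bound $D$.

*Case $p\ge5$.* The function $\operatorname{Re}a+b$ increases on $[0,\log2]$, where its derivative is $\tan a-\tan b$, and it decreases afterward. By (12), it is always less than $\frac{3\pi}5$. Hence $D'=\pi-\frac{2\pi}p-(\operatorname{Re}a+b)>0$. By (W3) and strict concavity,
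$$D(\sigma)\le D(\sigma_0)\le\Psi(\sigma_0)<\Psi(v_0).$$

*Case $p\le4$.* Here $D(\sigma)\le w(-\sigma)\le\Lambda_0$ by (W3). By (1) we have $q\ge2$, so (W1) and (W2) give
$$\Psi(v_0)\ge\Psi\Big(\sigma_0+\frac{i\pi}{2q}\Big)\ge2w\Big(\frac{i\pi}{2q}\Big)\ge2w\Big(\frac{i\pi}4\Big)>w(0)+w\Big(\frac{i\pi}2\Big)=\Lambda_0.\qquad∎$$

## 7. The asymptotics

**Proposition 6.** *With all functions evaluated at $v_0$,*
$$\mathrm{RT}_r(M)\doteq\frac{\sinh\gamma_1}{\sqrt{p\,f''\cos a\cos b}}\;e^{f/h}\,(1+O(h)).$$

*Proof.* We evaluate the integral in Proposition 3. Since $\Psi(v_0)>0$, errors that are $\lesssim1$ are negligible.

We have $\operatorname{Re}Q_\ell=(4q\lambda-2\pi\ell)\sigma/p$. The denominator of $\Theta$ is bounded away from $0$ for $\sigma\ge h$ and on the lines $\lambda=\pm\pi$. Hence $\Theta=O(1)$ on $C$, and
$$\Theta=e^{Q_1/h}\big(\sinh\gamma_1+O(e^{-2r\sigma/p})\big)\qquad(h\le\sigma\le\sigma_0,\ |\lambda|\le\pi).\tag{13}$$

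By Lemma 4(a),(b), the part of $C$ with $|\lambda|\ge\frac\pi2$ contributes $\lesssim1$. On the rest of $C$, replace $E(v)$ by $E_+(v)$ for $\lambda>0$ and by $E_-(v)$ for $\lambda<0$. This changes the integral by $\lesssim1$, because there $E(v)-E_\pm(v)\lesssim e^{-\Lambda_0/h}$ by Lemma 4(a), while $E(-v)\lesssim e^{\Lambda_0/h}$ by (5).

We keep the factor $E(-v)$. For $\sigma\ge0$, it differs from $E_\mp(-v)$ by an exponentially small amount, by Lemma 4(a). Since $w\ge0$, it also satisfies the estimates (b) and (c) at $-v$. The new integrands therefore satisfy
$$E_\pm(v)E(-v)\Theta(v)\lesssim e^{\Psi(v)/h}\qquad(h\le\sigma\le\sigma_0,\ 0\le\pm\lambda\le\tfrac\pi2).$$

By Cauchy's theorem, we may move both half-segments from $\sigma=h$ to $\sigma=\sigma_0$. This produces pieces of three kinds.

*The real segment $[h,\sigma_0]$.* It is traversed once in each direction, so the net integrand is $(E_+-E_-)(\sigma)E(-\sigma)\Theta(\sigma)$. By Lemma 4(d), this is $\lesssim e^{D(\sigma)/h}$. By Lemma 5, it is exponentially smaller than $e^{\Psi(v_0)/h}$.

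*The horizontal segments on $\lambda=\pm\frac\pi2$.* There $\Psi$ is linear in $\sigma$. It vanishes at $\sigma=0$, and it is less than $\Psi(v_0)$ at $\sigma=\sigma_0$ by strict concavity. So these pieces are also exponentially smaller than $e^{\Psi(v_0)/h}$.

*The vertical segment $\sigma=\sigma_0$, $|\lambda|\le\frac\pi2$.* There $\Psi$ has its only maximum at $v_0$, and $\operatorname{Re}f''(v_0)>0$. Near $v_0$, by Lemma 4(c) and (13), the integrand is
$$r\sqrt{\tan a}\,\sqrt{\tan b}\;\sinh\gamma_1\;e^{f/h}(1+O(h)).$$
Here $\sinh\gamma_1\ne0$, because $\operatorname{Re}\gamma_1=2\sigma_0/p>0$.

Laplace's method now gives
$$\mathrm{RT}_r(M)\doteq\frac1{\pi\sqrt{rp}}\cdot r\sqrt{\tan a\tan b}\,\sinh\gamma_1\cdot\frac{2\pi}{\sqrt{rf''}}\;e^{f/h}(1+O(h)).$$
This is the claim, since $4\tan a\tan b=1/(\cos a\cos b)$. ∎

## 8. Identifying the constants

Let $\mathfrak m,\mathfrak l$ be the meridian and longitude of $K$, with $\mathfrak m\cdot\mathfrak l=1$. Let $\mu=p\mathfrak m-q\mathfrak l$ be the filling slope. We use three classical results, with the same conventions for $\mathrm{CS}$ and $\mathrm{Tor}$ as in [WY].

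**(G1) Thurston [Th, Ch. 4].** The complement of $K$ is the union of two ideal tetrahedra, whose shapes satisfy the gluing equation $\zeta_1(1-\zeta_1)\zeta_2(1-\zeta_2)=1$. The complete structure is $\zeta_1=\zeta_2=e^{i\pi/3}$. It has volume $4\Lambda_0$ and Chern–Simons invariant $0$. The logarithmic holonomies, continued from the value $0$ at the complete structure, are
$$H_{\mathfrak m}=\log\big(\zeta_2(1-\zeta_1)\big),\qquad H_{\mathfrak l}=2\log\big(\zeta_1(1-\zeta_1)\big).$$
They extend linearly to all peripheral classes. A solution with $\operatorname{Im}\zeta_1,\operatorname{Im}\zeta_2>0$ and $H_\mu=2\pi i$ completes to the hyperbolic structure of $M$.

**(G2) Neumann–Zagier [NZ] and Yoshida [Y]; see also [N, §14].** Let $\kappa$ be a peripheral class with $\mu\cdot\kappa=1$. At such a solution,
$$\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\equiv4\Lambda_0+\frac1{4i}\int(H_{\mathfrak l}\,dH_{\mathfrak m}-H_{\mathfrak m}\,dH_{\mathfrak l})+\frac\pi2H_\kappa\pmod{i\pi^2\mathbb Z}.$$
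The integral runs from the complete structure through positively oriented solutions of the gluing equation.

**(G3) Porti [P, Theorem 4.1 and the example on p. 113].** His surgery formula, his change-of-curve formula and his computation for the meridian of $K$ give
$$\mathrm{Tor}(M)=\pm\frac1{4\sinh^2(H_\kappa/2)}\cdot\frac{dH_\mu}{dH_{\mathfrak m}}\cdot\frac12\sqrt{(2\cosh H_{\mathfrak m}-3)(2\cosh H_{\mathfrak m}+1)}.$$

*The hyperbolic structure.* Let $v$ range over the strip $|\lambda|<\frac\pi2$, slit along the real rays $|\sigma|\ge\log2$. Put
$$\zeta_1=\frac1{1-e^{2ia}}=ie^{-ia-v},\qquad\zeta_2=\frac1{1-e^{2ib}}=ie^{-ib+v}.$$
Both lie in the upper half-plane, because $0<\operatorname{Re}a,\operatorname{Re}b<\frac\pi2$. Both equal $e^{i\pi/3}$ at $v=0$. Since $1-\zeta_1=-ie^{ia-v}$ and $1-\zeta_2=-ie^{ib+v}$, the gluing equation holds, and
$$H_{\mathfrak m}=i(a-b)=i\Phi',\qquad H_{\mathfrak l}=-4v,\qquad H_\mu=2\pi i+ipf'.$$
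So $v_0$ gives the hyperbolic structure of $M$.

The class $\kappa=(q^*\mu+\mathfrak l)/p$ is integral and satisfies $\mu\cdot\kappa=1$. At $v_0$,
$$H_\kappa=\frac{2\pi iq^*-4v_0}p=-2\gamma_1(v_0).$$

*The exponent.* The first two terms on the right of (G2) add up to
$$2\Phi(0)+\int_0^{v_0}(\Phi'-v\Phi'')\,dv=2\Phi(v_0)-v_0\Phi'(v_0).$$
Since $\Phi'(v_0)=(2\pi+4iqv_0)/p$, we obtain
$$\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\equiv2\Phi(v_0)+\frac{-4iqv_0^2-4\pi v_0+i\pi^2q^*}p=2f(v_0).$$
Hence $e^{f(v_0)/h}$ equals $e^{\frac r{4\pi}(\mathrm{Vol}(M)+i\,\mathrm{CS}(M))}$ times a fixed integer power of $e^{i\pi r/4}$.

*The amplitude.* We have $2\cosh H_{\mathfrak m}=2\cos(a-b)=2\cos(a+b)+1$. So the last factor in (G3) is $\pm i\sin(a+b)$. The middle factor is
$$\frac{dH_\mu}{dH_{\mathfrak m}}=\frac{pf''}{\tan a+\tan b}=\frac{pf''\cos a\cos b}{\sin(a+b)},$$
where $\tan a+\tan b\ne0$ because its real part is positive. Thus, at $v_0$,
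$$\mathrm{Tor}(M)=\pm\frac{i\,pf''\cos a\cos b}{4\sinh^2\gamma_1}.$$
The amplitude in Proposition 6 is therefore $1/(2\sqrt{\mathrm{Tor}(M)})$ times a fixed eighth root of unity. The factor $e^{id_3/r}$ allowed by $\doteq$ is $1+O(1/r)$. This proves the Theorem. ∎
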